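\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\b{\beta}
\def\d{\delta}
\def\s{\sigma}
\def\veps{\varepsilon}
\def\one{\mathbf{1}}
\def\T{{\sf T}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}
\newtheorem{algorithm}[definition]{Algorithm}
\numberwithin{definition}{section}

\begin{document}
\title[Cycling of the primal-dual Newton method]{Failure of global convergence
of the primal-dual Newton method for total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The primal-dual Newton method of Chan, Golub, and Mulet is a standard solver
for total variation image restoration. Since its introduction it has been
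observed to converge from arbitrary starting points without a line search.
We show that it is not globally convergent. For isotropic denoising with a
small smoothing parameter, on every grid of at least $2\times 10$ pixels, there
are open sets of data and of starting points for which the iterates oscillate
forever. This holds for all dual step sizes, and also if the dual variable is
projected. For a deblurring problem the method fails from its usual
initialization. Unconditional energy stability holds if the dual variable is
bounded by $1/2$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}
We consider the iterative minimization of the discrete total variation
functional
\begin{equation}\label{eq:energy}
E(u) = \sum_{i\in\cI} |D_i u|_\b + \frac{\lambda}{2}\,|Ku-z|^2,
\qquad |a|_\b = (|a|^2+\b)^{1/2},
\end{equation}
which goes back to Rudin, Osher, and Fatemi~\cite{ROF92}. Here $z$ is an
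observed image, $K$ is a blurring operator, $D_iu$ is the discrete gradient at
the pixel~$i$, and $\b>0$ is a small smoothing parameter. The choice $K=I$
corresponds to denoising. Newton's method for $\nabla E(u)=0$ has a small
domain of convergence if $\b$ is small. The lagged diffusivity
iteration~\cite{VO96}, which evaluates the factors $|D_iu|_\b^{-1}$ at the
previous iterate, converges globally but in general only linearly,
cf.~\cite{DV97,CM99}.

Chan, Golub, and Mulet~\cite{CGM99} proposed to introduce the fluxes $w_i$ as
additional unknowns and to apply Newton's method to the system
\begin{equation}\label{eq:system}
|D_iu|_\b\, w_i - D_iu = 0, \qquad
\sum_{i\in\cI} D_i^\T w_i + \lambda K^\T(Ku-z) = 0;
\end{equation}
see~\cite{ACCO00} for a related method for sums of norms. The step in $w$ is
shortened so that $|w_i|<1$ is preserved. The method converges locally
quadratically, and its authors report that in experiments it ``seems to be
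globally convergent''. A variant that projects $w_i$ onto the unit ball was
introduced by Hinterm\"uller and Stadler~\cite{HS06}. It is also the basis of
the stress-velocity Newton methods for viscoplastic flows and sea
ice~\cite{RSS20,SMLS23}. We refer to~\cite{DGSW26,BK26} for recent Newton
methods of primal-dual type.

Since the primal increment is a descent direction for $E$, global convergence
can be enforced by a line search. The question raised by the experiments is
whether the bound on the dual variable alone is sufficient, i.e., whether the
iteration with full primal steps always converges. To our knowledge, neither a
proof nor a counterexample has been given. We answer the question in the
negative and prove the following statements.
\begin{itemize}
\item For isotropic denoising on any grid with at least two rows and ten
columns, and for all sufficiently small $\b$, there are open sets of images and
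of starting points for which the residuals $\nabla E(u^k)$ stay away from zero.
No choice of the dual step sizes prevents this, and neither does projection
(Theorem~\ref{thm:denoising}).
\item For a deblurring problem with six unknowns, both methods fail from the
usual starting point $(u^0,w^0)=(z,0)$, again for an open set of data
(Theorem~\ref{thm:start}).
\item If $|w_i|\le 1/2$ is enforced, the method is energy decreasing and
globally convergent. No larger bound guarantees energy decay
(Proposition~\ref{prop:stab}).
\end{itemize}

The reason for the failure can be seen for a scalar difference $a=D_iu^k$ with
$\b=0$ and $w_i=1$. The linearization of the first equation
in~\eqref{eq:system} relates the new difference $b=D_iu^{k+1}$ to the new flux
$f$ by
\[
f = 1 \quad\text{if } a>0, \qquad
b = \frac{|a|}{2}\,(f-1) \quad\text{if } a<0.
\]
If $|a|$ is small, then one step imposes either $f=1$ or $b\approx 0$. In the
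second case the sign of the tiny number $b$ records whether the constraint
$f\le 1$ was violated, and this sign selects the equation for the next step.
This is the switching rule of the primal-dual active set method~\cite{HIK02},
which has been applied to total variation problems in~\cite{HK04} and which is
known to cycle for certain matrices~\cite{BG12,CHR15}.

Three further arguments turn this observation into counterexamples. First,
if in each phase of a cycle some dual variable is pushed out of the unit ball,
then the dual step sizes are summable and $w$ stays frozen at the boundary.
Second, a pixel at which the gradient is small but nonzero acts on
perturbations like a stiff linear constraint. Such constraints allow us to
produce a cycling matrix in a pure denoising problem. Third, for suitable data
the iteration started at $w^0=0$ runs along a straight line into the corner of
the dual feasible set at which it gets trapped.

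The article is organized as follows. Section~\ref{sec:prelim} defines the
method and provides two cycles of the active set iteration.
Section~\ref{sec:stab} determines the range of energy stability. In
Section~\ref{sec:cycle} we show that cycles of the active set iteration carry
over to the Newton method, and in Section~\ref{sec:examples} we construct the
counterexamples.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
The euclidean norm is denoted by $|\cdot|$ and $\one$ is a vector of ones.
In~\eqref{eq:energy} we have $u,z\in\R^n$, $\lambda>0$, an invertible matrix
$K$, and finitely many matrices $D_i\in\R^{d_i\times n}$. We call $i\in\cI$ a
\emph{block}, and a \emph{scalar block} if $d_i=1$. We set
\[
A=\lambda K^\T K, \qquad \ell=\lambda K^\T z.
\]
For signals we use $D_iu=u_{i+1}-u_i$. For images with $n_1$ rows and $n_2$
columns we use the usual forward differences
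\[
D_{(r,c)}u = (u_{r,c+1}-u_{r,c},\; u_{r+1,c}-u_{r,c}),
\]
where differences that leave the grid are omitted. In particular, the blocks in
the last row are scalar.

\subsection{The primal-dual Newton method}
For vectors $a,w$ with $|w|\le 1$ let
\[
M(a,w) = \frac{1}{|a|_\b}\Big(I-\frac{w\,a^\T}{|a|_\b}\Big).
\]
We have $\xi\cdot M(a,w)\xi\ge 0$ for all $\xi$. Newton's method
for~\eqref{eq:system} with a safeguard for the dual variable reads as follows.

\begin{algorithm}[Primal-dual Newton method]\label{alg:pdn}
Let $u^0\in\R^n$ and $w^0=(w_i^0)_{i\in\cI}$ with $|w_i^0|\le 1$; set $k=0$.\\
(1) With $a_i=D_iu^k$ and $M_i=M(a_i,w_i^k)$ compute $u^{k+1}$ and $f$ from
\begin{equation}\label{eq:newton}
f_i = \frac{a_i}{|a_i|_\b} + M_i\,(D_iu^{k+1}-a_i), \qquad
\sum_{i\in\cI} D_i^\T f_i + Au^{k+1} = \ell.
\end{equation}
(2) Define $w^{k+1}$ by one of the following rules, the same for all $k$:
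\begin{itemize}
\item[(S)] $w^{k+1}=w^k+s_k(f-w^k)$ with some $s_k\in[0,1]$ such that
$|w_i^{k+1}|\le 1$ for all $i\in\cI$;
\item[(P)] $w_i^{k+1}=f_i/\max\{1,|f_i|\}$ for all $i\in\cI$.
\end{itemize}
(3) Replace $k$ by $k+1$ and return to~(1).
\end{algorithm}

The method of~\cite{CGM99} uses $|w_i^0|<1$ and rule~(S) with
\begin{equation}\label{eq:cgm}
\begin{split}
s_k &= \min\{1,\rho\,\overline{s}_k\}, \\
\overline{s}_k &= \sup\big\{s\ge 0: |w_i^k+s(f_i-w_i^k)|\le 1
\text{ for all } i\big\},
\end{split}
\end{equation}
where $\rho\in(0,1)$ is fixed. Rule~(P) is the safeguard
of~\cite{HS06,RSS20,SMLS23}. In these works $M_i$ is replaced by its symmetric
part, and our results on stability and on cycling hold for this modification
with the same proofs. We also admit $\b=0$ as long as no $D_iu^k$ vanishes.

Eliminating $f$ from~\eqref{eq:newton} gives
\begin{equation}\label{eq:primal}
\Big(A+\sum_{i\in\cI}D_i^\T M_iD_i\Big)(u^{k+1}-u^k) = -\nabla E(u^k).
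\end{equation}
Hence the iterates are well defined and
$|\nabla E(u^k)|\ge\lambda_{\min}(A)\,|u^{k+1}-u^k|$. We say that the iteration
\emph{oscillates} if $\liminf_k|u^{k+1}-u^k|>0$. In that case
$\liminf_k|\nabla E(u^k)|>0$, and for $\b>0$ the minimizer of $E$ is not even
an accumulation point of the iterates. For a scalar block the first equation
in~\eqref{eq:newton} can be written as
\begin{equation}\label{eq:scalar}
f_i-w_i^k = M_i\,D_iu^{k+1}-r_i, \qquad r_i=\b\,w_i^k/|a_i|_\b^2.
\end{equation}

\subsection{The active set iteration}
Let $H\in\R^{m\times m}$ be symmetric and positive semidefinite and let
$y\in\R^m$. For $F\subset\{1,\dots,m\}$ such that the principal submatrix
$H_{FF}$ is invertible, the system
\begin{equation}\label{eq:pdas}
q+Hp=y, \qquad q_i=0 \ \text{ for } i\in F, \qquad p_i=0 \ \text{ for } i\notin F,
\end{equation}
has a unique solution $(p,q)$. The primal-dual active set method for minimizing
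$\frac12\,p\cdot Hp-y\cdot p$ subject to $p\le 0$ replaces $F$ by
$\{i:p_i+q_i<0\}$.

\begin{definition}
Let $F_0,F_1,F_2$ be different sets with $F_0\cap F_1\cap F_2=\emptyset$ and
invertible submatrices $H_{F_jF_j}$, and let $(p^j,q^j)$ be the corresponding
solutions of~\eqref{eq:pdas}. Indices $j$ are understood modulo~$3$. We call
the sets a \emph{blocking cycle} for $(H,y)$ if there is a set $J$ such that,
for $j=0,1,2$, no entry of $p^j+q^j$ vanishes and
\[
F_{j+1}=\{i: p_i^j+q_i^j<0\}, \qquad \sum_{i\in J}p_i^j>0.
\]
\end{definition}

A blocking cycle persists if $H$ is multiplied by a positive number or
perturbed slightly.

\begin{examples}\label{ex:cycles}
(i) For
\[
H_0=\frac{1}{17}\begin{pmatrix} 24&14&-2\\ 14&28&-21\\ -2&-21&20\end{pmatrix},
\qquad y_0=(-1,-42,41),
\]
the solutions of~\eqref{eq:pdas} are
\[
\begin{array}{c|c|c}
F & p & q\\ \hline
\emptyset & (0,0,0) & (-1,-42,41)\\
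\{1,2\} & (20,-71/2,0) & (0,0,-1/2)\\
\{2,3\} & (0,3,38) & (1,0,0)
\end{array}
\]
so that the three sets follow each other cyclically. Two copies of this cycle
with a phase shift give a blocking cycle for $(H_0\oplus H_0,(y_0,y_0))$,
namely
\[
F_0=\{4,5\},\quad F_1=\{1,2,5,6\},\quad F_2=\{2,3\},\qquad J=\{1,3,4,6\}.
\]
(ii) The matrix
\[
H_1=\begin{pmatrix}
4&5&-5&0&-6\\ 5&9&-5&0&-10\\ -5&-5&7&3&3\\ 0&0&3&50&-52\\ -6&-10&3&-52&100
\end{pmatrix}
\]
has the leading principal minors $4,11,2,1,2$ and is thus positive definite.
For $y_1=H_1\one=(-2,-1,3,1,35)$ we obtain
\[
\begin{array}{c|c|c}
F & p & q\\ \hline
F_0=\{1,2\} & (-13,6,0,0,0)/11 & (0,0,-2,11,367)/11\\
F_1=\{1,3\} & (1,0,2,0,0)/3 & (0,2,0,-3,105)/3\\
F_2=\{4\} & (0,0,0,1,0)/50 & (-100,-50,147,0,1802)/50
\end{array}
\]
and this is a blocking cycle with $J=\{2,3,4\}$. The leading $3\times3$ part is
a cycling example from~\cite{CHR15}. The fourth index has been added to make
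the cycle blocking, and the fifth to achieve $y_1=H_1\one$.
\end{examples}

\section{Energy stability for small dual variables}\label{sec:stab}
For $w^k=0$ a step of Algorithm~\ref{alg:pdn} is a lagged diffusivity step,
which decreases the energy~\cite{DV97,CM99}. The exact energy identity for
lagged coefficients given by Bartels, Diening, and Nochetto~\cite{BDN18}
extends to $w^k\neq0$ and shows how far this property reaches. In this section
$\b>0$.

\begin{lemma}\label{la:identity}
Let $\d=u^{k+1}-u^k$, $\d_i=D_i\d$, $N_i=|a_i|_\b$, and
$N_i^+=|a_i+\d_i|_\b$. Then
\begin{equation}\label{eq:identity}
\begin{split}
E(u^k)-E(u^{k+1}) &= \frac{\lambda}{2}|K\d|^2
+ \sum_{i\in\cI}\frac{Q_i}{2N_i}, \\
Q_i &= |\d_i|^2+(N_i^+-N_i)^2-\frac{2}{N_i}(w_i^k\cdot\d_i)(a_i\cdot\d_i).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
From $(N_i^+)^2-N_i^2=2a_i\cdot\d_i+|\d_i|^2$ we get
\[
N_i^+-N_i=\frac{2a_i\cdot\d_i+|\d_i|^2-(N_i^+-N_i)^2}{2N_i}.
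\]
By the second equation in~\eqref{eq:newton}, the quadratic part of $E$ changes
by $-\sum_if_i\cdot\d_i-\frac{\lambda}{2}|K\d|^2$. By the first one,
\[
f_i\cdot\d_i=\frac{a_i\cdot\d_i+|\d_i|^2}{N_i}
-\frac{(w_i^k\cdot\d_i)(a_i\cdot\d_i)}{N_i^2}.
\]
Adding the contributions proves the identity.
\end{proof}

\begin{proposition}[Energy stability]\label{prop:stab}
(i) If $|w_i^k|\le1/2$ for all $i$, then the solution of~\eqref{eq:newton}
satisfies
\begin{equation}\label{eq:decay}
E(u^{k+1})+\frac{\lambda}{2}|K(u^{k+1}-u^k)|^2\le E(u^k).
\end{equation}
If~\eqref{eq:decay} holds for all $k$, then $(u^k)$ converges linearly to the
minimizer of $E$.\\
(ii) For every $\theta\in(1/2,1]$ there are a denoising problem and a pair
$(u^0,w^0)$ with $|w^0|=\theta$ such that $E(u^1)>E(u^0)$.
\end{proposition}

\begin{proof}
(i) Since $|a_i|\le N_i$ we have $Q_i\ge0$, which gives~\eqref{eq:decay}. The
matrix in~\eqref{eq:primal} is bounded because $|M_i|\le2\b^{-1/2}$.
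Thus~\eqref{eq:decay} and the strong convexity of $E$ imply
\[
E(u^k)-E(u^{k+1})\ge c\,|\nabla E(u^k)|^2\ge c'\big(E(u^k)-\min E\big).
\]
(ii) Let $n=2$ and $w^0=\theta$, and choose $u^0$ such that $a=D_1u^0$
satisfies $2\theta a>|a|_\b$. For every $\lambda$ we can choose $z$
in~\eqref{eq:newton} such that $u^1=-u^0$. Then $N_1^+=N_1$ and
$Q_1=4a^2(1-2\theta a/|a|_\b)<0$. Hence the right-hand side
of~\eqref{eq:identity} is negative for small $\lambda$.
\end{proof}

The proposition suggests a safeguard that costs at most one additional linear
system per step.

\begin{corollary}\label{cor:fix}
Modify Algorithm~\ref{alg:pdn} with rule~(P) as follows: if~\eqref{eq:decay} is
violated, replace $w^k$ by $w^k/2$ and repeat step~(1). Then $(u^k,w^k)$
converges to the solution of~\eqref{eq:system} for every starting point, and
for large $k$ all steps are unmodified Newton steps.
\end{corollary}

\begin{proof}
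Proposition~\ref{prop:stab} gives convergence of $u^k$ to the minimizer
$\widehat u$. By~\eqref{eq:primal} all increments, including the rejected ones,
tend to zero. Hence $f_i$ and $w_i^k$ tend to
$\widehat w_i=D_i\widehat u/|D_i\widehat u|_\b$. As $|\widehat w_i|<1$, the
projection is eventually inactive. Moreover, the first attempt in each step has
$Q_i=|\d_i|^2-(\widehat w_i\cdot\d_i)^2+o(|\d_i|^2)\ge0$ for large $k$, and is
then accepted.
\end{proof}

\section{Cycling near degenerate minimizers}\label{sec:cycle}
We now show that blocking cycles are inherited by Algorithm~\ref{alg:pdn}. We
fix $K$, $\lambda$, and a vector $u^*\in\R^n$, and split the blocks into
\[
\cI_0=\{i\in\cI: D_iu^*=0\}, \qquad \cI_1=\cI\setminus\cI_0.
\]
We assume that the blocks in $\cI_0$ are scalar and that the matrix $B$ with
the rows $D_i$, $i\in\cI_0$, has full row rank. The algorithm is invariant
under a simultaneous change of the signs of $D_i$ and $w_i$, so the orientation
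of these rows is at our disposal. We set $w_i^*=1$ for $i\in\cI_0$ and
\[
w_i^*=\frac{D_iu^*}{|D_iu^*|}, \qquad
M_i^*=\frac{I-w_i^*(w_i^*)^\T}{|D_iu^*|} \qquad\text{for } i\in\cI_1.
\]
Then $u^*$ minimizes $E$ for $\b=0$ and $\ell=\ell^*:=Au^*+\sum_iD_i^\T w_i^*$.
This minimizer is degenerate, since on $\cI_0$ the differences vanish although
the dual variables lie on the boundary. We define the positive definite
matrices
\begin{equation}\label{eq:H}
A^*=A+\sum_{i\in\cI_1}D_i^\T M_i^*D_i, \qquad H=B(A^*)^{-1}B^\T.
\end{equation}

Assume that $F_0,F_1,F_2\subset\cI_0$ is a blocking cycle for $(H,y)$ with some
$y\in\R^{\cI_0}$. For a small parameter $\veps>0$ we consider all $\b$ and
$\ell$ with
\begin{equation}\label{eq:data}
0\le\b\le\veps^{20}, \qquad |\ell-\ell^*-\veps B^\T H^{-1}y|<\veps^2.
\end{equation}
In this section constants depend only on $A$, $(D_i)$, $u^*$, $y$, and the
cycle.

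For $i\in\cI_0$ let $\nu_i^j=1$ if $i\notin F_{j-1}$, $\nu_i^j=2$ if
$i\in F_{j-1}\setminus F_{j-2}$, and $\nu_i^j=3$ otherwise. Since no index
belongs to all three sets, we have
\begin{equation}\label{eq:nu}
\nu_i^{j+1}=\nu_i^j+1 \ \text{ if } i\in F_j, \qquad
\nu_i^{j+1}=1 \ \text{ if } i\notin F_j.
\end{equation}
Let $S_j$ be the set of pairs $(u,w)$ that satisfy the following conditions, in
which $\s_i=1-w_i$ for $i\in\cI_0$:
\begin{itemize}
\item[(C1)] $|u-u^*|\le\veps^{3/4}$;
\item[(C2)] $D_iu\le-\veps^{2\nu_i^j}$ for $i\in F_j$, and
$D_iu\ge\veps^{2\nu_i^j}$ for $i\in\cI_0\setminus F_j$;
\item[(C3)] $|w_i|\le1$ and $|w_i-w_i^*|\le\veps^{3/4}$ for all $i\in\cI$;
\item[(C4)] $\s_i\le\veps^7$ for $i\in\cI_0\setminus F_j$, and
$\s_i\le\veps^{3/2}$ for $i\in F_j\setminus F_{j-1}$.
\end{itemize}
On $S_j$ a Newton step is close to a step of the active set iteration.

\begin{lemma}\label{la:step}
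Let $\veps$ be sufficiently small, assume~\eqref{eq:data}, and let
$(u^k,w^k)\in S_j$. Then $b=Bu^{k+1}$ and $g=(f_i-1)_{i\in\cI_0}$ satisfy
\begin{equation}\label{eq:step}
g=\veps p^j+\cO(\veps^{3/2}), \qquad b=\veps q^j+\cO(\veps^{3/2}).
\end{equation}
Moreover, $f_i-w_i^*=\cO(\veps)$ for all $i\in\cI$, and $u^{k+1}$ satisfies the
conditions (C1) and (C2) of $S_{j+1}$.
\end{lemma}

\begin{proof}
Let $v=u^{k+1}-u^*$, so that $b=Bv$. For $i\in\cI_1$, conditions (C1) and (C3)
give $M_i=M_i^*+\cO(\veps^{3/4})$, and a Taylor expansion shows
\[
\frac{a_i}{|a_i|_\b}=w_i^*+M_i^*(a_i-D_iu^*)+\cO(\veps^{3/2}).
\]
Therefore
\begin{equation}\label{eq:regular}
f_i-w_i^*=M_iD_iv+\cO(\veps^{3/2}) \qquad\text{for } i\in\cI_1.
\end{equation}
With $\widetilde A=A+\sum_{i\in\cI_1}D_i^\T M_iD_i=A^*+\cO(\veps^{3/4})$, the
second equation in~\eqref{eq:newton} becomes
\begin{equation}\label{eq:v}
\widetilde Av+B^\T g=\veps B^\T H^{-1}y+\cO(\veps^{3/2}).
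\end{equation}
Applying $B\widetilde A^{-1}$ yields
\begin{equation}\label{eq:lin1}
b+\widetilde Hg=\veps y+\cO(\veps^{3/2}), \qquad
\widetilde H=B\widetilde A^{-1}B^\T=H+\cO(\veps^{3/4}).
\end{equation}

For $i\in\cI_0$ we have $\veps^6\le|a_i|\le|a_i|_\b\le C\veps^{3/4}$ and
$w_i^k>0$. Hence the term $r_i$ in~\eqref{eq:scalar} satisfies
$0\le r_i\le\veps^8$. If $i\in F_j$, then $a_i<0$ and
$1\le1-w_i^ka_i/|a_i|_\b\le2$, so that~\eqref{eq:scalar} gives
\begin{equation}\label{eq:lin2}
b_i=M_i^{-1}(g_i+\s_i+r_i), \qquad
\tfrac12|a_i|\le M_i^{-1}\le C\veps^{3/4}.
\end{equation}
If $i\in\cI_0\setminus F_j$, then $t=a_i/|a_i|_\b$ satisfies
$0\le1-t\le\veps^8$, and $M_i=(1-t+\s_it)/|a_i|_\b$. With (C4) we obtain
\begin{equation}\label{eq:lin3}
g_i=M_ib_i-\s_i-r_i, \qquad c\,\veps^{-3/4}\s_i\le M_i\le2\veps.
\end{equation}
The equations \eqref{eq:lin1}--\eqref{eq:lin3} form a linear system for
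$(g,b)$. Its matrix differs by $\cO(\veps^{3/4})$ from the invertible matrix
of~\eqref{eq:pdas} with $F=F_j$. Its right-hand side differs by
$\cO(\veps^{3/2})$ from $\veps$ times that of~\eqref{eq:pdas}, where we use
$\s_i\le\veps^{3/4}$ in~\eqref{eq:lin2}. This proves~\eqref{eq:step}. Now
\eqref{eq:v} and~\eqref{eq:regular} give $v=\cO(\veps)$ and
$f_i-w_i^*=\cO(\veps)$. In particular, (C1) holds for $u^{k+1}$.

It remains to verify (C2). If $i\in\cI_0\setminus F_j$, then
by~\eqref{eq:step} the number $b_i$ has the sign of $q_i^j\ne0$ and
$|b_i|\ge\veps^2$. If $i\in F_j$, we claim that $g_i+\s_i+r_i$ has the sign of
$p_i^j$ and modulus at least $\veps|p_i^j|/2$. For $i\notin F_{j-1}$ this
follows from~\eqref{eq:step} and (C4). For $i\in F_{j-1}$ we have
$i\notin F_{j+1}$, hence $p_i^j>0$, and the claim follows from~\eqref{eq:step}
and $\s_i,r_i\ge0$. By~\eqref{eq:lin2}, $b_i$ has the sign of $p_i^j$ and
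\[
|b_i|\ge\tfrac14\,\veps\,|p_i^j|\,|a_i|\ge\veps^{2\nu_i^j+2}.
\]
Together with $F_{j+1}=\{i:p_i^j+q_i^j<0\}$ and~\eqref{eq:nu} this is the
assertion.
\end{proof}

The dual variables require different arguments for the two update rules.

\begin{proposition}[Trapping]\label{prop:trap}
Let $\veps$ be sufficiently small and assume~\eqref{eq:data}. Let
$(u^0,w^0)\in S_0$ with $|w_i^0-w_i^*|\le\veps^8$ for all $i\in\cI$. Then, for
rule~(P) and for rule~(S) with arbitrary admissible step sizes, we have
$(u^k,w^k)\in S_k$ and
\begin{equation}\label{eq:osc}
|B(u^{k+1}-u^k)|\ge2\veps^6
\end{equation}
for all $k\ge0$. In particular, the iteration oscillates.
\end{proposition}

\begin{proof}
Since $F_k\ne F_{k+1}$, estimate~\eqref{eq:osc} follows from (C2) once the
first assertion is known. We argue by induction. In view of
Lemma~\ref{la:step} it suffices to verify (C3) and (C4) for $w^{k+1}$.

For rule~(S) let $\Sigma_l=\sum_{i\in J}(1-w_i^l)\ge0$. In each step $l\le k$
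the blocking property and~\eqref{eq:step} give
\[
\sum_{i\in J}(f_i-w_i^l)\ge\sum_{i\in J}g_i\ge c\,\veps,
\]
so that $\Sigma_{l+1}\le\Sigma_l-c\,\veps s_l$. As $\Sigma_0\le C\veps^8$, we
infer that $\sum_{l\le k}s_l\le C\veps^7$. In each of these steps we also have
$|f_i-w_i^l|\le2\veps^{3/4}$, whence
\[
|w_i^{k+1}-w_i^*|\le\veps^8+C\veps^{7+3/4}\le\veps^7
\]
for all $i\in\cI$. This implies (C3) and (C4).

For rule~(P), condition (C3) follows from
$|w_i^{k+1}-w_i^*|\le|f_i-w_i^*|=\cO(\veps)$. For $i\in\cI_0$ the new value of
$\s_i$ is $\s_i^+=\max\{0,-g_i\}$. Condition (C4) concerns three cases. If
$i\in F_k\setminus F_{k+1}$, then $p_i^k>0$ and $\s_i^+=0$. If
$i\in F_{k+1}\setminus F_k$, then~\eqref{eq:lin3} gives
$\s_i^+\le C\veps^2\le\veps^{3/2}$. If $i\notin F_k\cup F_{k+1}$, then
$b_i\ge c\,\veps$, and~\eqref{eq:lin3} gives
\[
-g_i\le(1-c\,\veps^{1/4})\,\s_i+\veps^8
\le(1-c\,\veps^{1/4})\,\veps^7+\veps^8\le\veps^7.
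\]
This completes the induction.
\end{proof}

\begin{remark}\label{rem:open}
(i) The starting points admitted in Proposition~\ref{prop:trap} contain a
nonempty open set on which $|w_i^0|<1$. Indeed, since $B$ has full row rank
there is $u^0=u^*+\cO(\veps^2)$ with $D_iu^0=-2\veps^2$ on $F_0$ and
$D_iu^0=2\veps^2$ on $\cI_0\setminus F_0$. With $w^0=(1-\veps^9)w^*$ all
conditions hold strictly.\\
(ii) The proposition includes $\b=0$, and all $|D_iu^k|$ are at least
$\veps^6$. It therefore also applies if the norm is smoothed by the Huber
function with a threshold below $\veps^6$, the type of smoothing used
in~\cite{HS06}.
\end{remark}

\section{Counterexamples}\label{sec:examples}
\subsection{Isotropic denoising}
For $K=I$ the matrix $H$ in~\eqref{eq:H} depends on $u^*$ through the terms
$M_i^*$. If $|D_iu^*|$ is large, then $M_i^*$ is negligible. If $|D_iu^*|$ is
small, then $M_i^*$ forces perturbations of the gradient to be parallel to
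$D_iu^*$. We combine both effects to obtain the matrix $H_0$ of
Example~\ref{ex:cycles}\,(i).

\begin{lemma}\label{la:gadget}
Let $K=I$, $\lambda>0$, $n_1\ge2$, and $n_2\ge10$. There are images $u_T^*$,
$T>2$, for which $\cI_0$ consists of six blocks in the last row, $B$ has full
row rank, and, for a suitable orientation of the rows of $B$,
\[
\lambda H\to H_0\oplus H_0 \qquad\text{as } T\to\infty.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_1$ consist of the pixels in columns $1,\dots,5$ of row $n_1-1$ and
in columns $1,\dots,4$ of row $n_1$. Let $\Gamma_2$ be its translate by five
columns. We denote the values of an image on either of these sets by
\[
\begin{matrix}
\xi_1&\xi_2&\xi_3&\xi_4&\xi_5\\
\eta_1&\eta_2&\eta_3&\eta_4&
\end{matrix}
\]
Let $\omega$ be an integer valued image that is constant on $\Gamma_1$ and on
$\Gamma_2$, and apart from this takes pairwise different values. Let $\pi_T$
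vanish outside of $\Gamma_1\cup\Gamma_2$ and have the values
$\xi=(T,2,1,1,T)$ and $\eta=0$ on both sets. We define
\[
u_T^*=T\omega+T^{-2}\pi_T.
\]

There are three kinds of blocks. The scalar blocks at $\eta_1,\eta_2,\eta_3$ in
both sets form $\cI_0$. We orient them as
\[
b_1=\eta_1-\eta_2, \qquad b_2=\eta_3-\eta_2, \qquad b_3=\eta_4-\eta_3,
\]
and these six functionals are linearly independent. At the blocks
$\xi_1,\dots,\xi_4$ the gradient of $u_T^*$ equals $T^{-2}$ times
\[
(2-T,-T), \qquad (-1,-2), \qquad (0,-1), \qquad (T-1,-1),
\]
respectively. Its length tends to zero, and its direction becomes parallel to
$(1,1)$, $(1,2)$, $(0,1)$, and $(1,0)$. Every other block involves two pixels
with different values of $\omega$, so that $D_iu_T^*\neq 0$ and
$M_i^*=\cO(1/T)$. Consequently,
\[
A^*=\lambda I+C_T^\T\Lambda_TC_T+\cO(1/T).
\]
Here $\Lambda_T$ is a positive diagonal $8\times8$ matrix with
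$\Lambda_T^{-1}\to0$, and the rows of $C_T$ are the components of $D_i$
orthogonal to $w_i^*$ for the blocks of the second kind. We have $C_T\to C$,
where the kernel $V$ of $C$ is described by the equations
\[
\xi_2=\eta_1, \qquad 2\xi_3=\xi_2+\eta_2, \qquad \xi_4=\xi_3, \qquad
\eta_4=\xi_4
\]
on $\Gamma_1$ and on $\Gamma_2$. These eight equations are independent. Hence
\[
\lambda\,(\lambda I+C_T^\T\Lambda_TC_T)^{-1}
=I-C_T^\T(\lambda\Lambda_T^{-1}+C_TC_T^\T)^{-1}C_T
\]
converges to the orthogonal projection $P$ onto $V$. The same is true of
$\lambda(A^*)^{-1}$, and thus $\lambda H\to BPB^\T$.

The matrix $BPB^\T$ consists of two equal $3\times3$ diagonal blocks. To
compute them, note that for an element of $V$ the seven values
$\eta_1,\xi_2,\eta_2,\eta_3,\xi_3,\xi_4,\eta_4$ equal $\eta_2$ plus
\[
b_1,\quad b_1,\quad 0,\quad b_2,\quad b_1/2,\quad b_1/2,\quad b_1/2,
\]
and that $b_3=b_1/2-b_2$. The values $\xi_1$ and $\xi_5$ are unconstrained. The
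least squared norm of an element of $V$ that is supported on one of the two
sets and has prescribed $(b_1,b_2)$ is therefore
\[
\frac{11}{4}b_1^2+b_2^2-\frac17\Big(\frac72b_1+b_2\Big)^2
=b_1^2-b_1b_2+\frac67b_2^2.
\]
The leading $2\times2$ part of the block is the inverse of the matrix of this
quadratic form, which is
$\frac1{17}\left(\begin{smallmatrix}24&14\\14&28\end{smallmatrix}\right)$.
The relation $b_3=b_1/2-b_2$ then gives the third row $(-2,-21,20)/17$. This is
the matrix $H_0$.
\end{proof}

\begin{theorem}[Failure for denoising]\label{thm:denoising}
Let $K=I$ and $\lambda>0$, and consider images with $n_1\ge2$ rows and
$n_2\ge10$ columns. There exist $\b_0>0$, a nonempty open set $Z$ of images, and
a nonempty open set $X$ of pairs $(u^0,w^0)$ with $|w_i^0|<1$, such that
Algorithm~\ref{alg:pdn} oscillates for all $0<\b\le\b_0$, $z\in Z$, and
$(u^0,w^0)\in X$. This holds for rule~(P) and for rule~(S) with arbitrary
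admissible step sizes, in particular for~\eqref{eq:cgm} with any
$\rho\in(0,1)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{la:gadget} and Example~\ref{ex:cycles}\,(i) we can fix $T$ so
large that the pair $(H,(y_0,y_0))$ belonging to $u^*=u_T^*$ has a blocking
cycle. Fix $\veps$ as required in Proposition~\ref{prop:trap}. Set
$\b_0=\veps^{20}$, let $Z$ be the ball of all $z$ for which $\ell=\lambda z$
satisfies~\eqref{eq:data}, and take $X$ from Remark~\ref{rem:open}\,(i).
\end{proof}

\subsection{The usual initialization}
The starting points in Theorem~\ref{thm:denoising} have dual variables close to
the boundary of the unit ball. We next show that such points can be reached
from $u^0=z$ and $w^0=0$.

\begin{theorem}[Failure from the usual starting point]\label{thm:start}
Consider signals of length $n=6$ and let $\rho\in(0,1)$. There exist an
invertible doubly stochastic matrix $K$ with positive entries, numbers
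$\lambda,\b_0>0$, and a nonempty open set $Z\subset\R^6$ such that, for all
$0<\b\le\b_0$ and $z\in Z$, Algorithm~\ref{alg:pdn} with $(u^0,w^0)=(z,0)$
oscillates, both for rule~(S) with the step sizes~\eqref{eq:cgm} and for
rule~(P).
\end{theorem}

\begin{proof}
\emph{Step 1: the data.} Let $D\in\R^{5\times6}$ be the difference matrix, let
$\Pi=\one\one^\T/6$, and set $A_0=D^\T H_1^{-1}D$ with $H_1$ and $y_1$ from
Example~\ref{ex:cycles}\,(ii). For $A=A_0+\alpha\Pi$ with $\alpha>0$ we have
$DA^{-1}D^\T=H_1$. Since $D\Pi=0$, the sequence $(Du^k,w^k)$ does not depend on
$\alpha$, $\Pi\ell$, or $\Pi u^0$.

We apply Proposition~\ref{prop:trap} with $\alpha=1$, $u^*=0$, $B=D$, and
$y=y_1$, and fix a sufficiently small $\veps$. Since $y_1=H_1\one$, the center
of the ball in~\eqref{eq:data} is
\[
\ell_\veps=(1+\veps)D^\T\one.
\]
The negative entries of $y_1$ are those with index in $F_0$, and no entry
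vanishes. Hence there is $\eta>0$ with the following property: for all
$\alpha>0$, all $\ell$ close to $\ell_\veps$, and all small $\b$, the iteration
oscillates as soon as one iterate satisfies
\begin{equation}\label{eq:target}
|Du^k-\veps y_1|<\eta, \qquad |w^k-\one|<\eta.
\end{equation}

The matrix $A_0$ is positive definite on $\one^\perp$. Let $\chi\in\one^\perp$
solve $A_0^{1/2}\chi=\ell_\veps$. Choose $\zeta\in\one^\perp$ with
$|\zeta|=|\chi|$ and $D\zeta=c_0\one$ for some $c_0>0$, and an orthogonal
matrix $U$ with $U\one=\one$ and $U\chi=\zeta$. For $\kappa>0$ set
\[
K=\Pi+\kappa\,UA_0^{1/2}, \qquad \lambda=\kappa^{-2}, \qquad
z^*=\kappa\zeta.
\]
Then $A=A_0+\kappa^{-2}\Pi$ and $\lambda K^\T z^*=\ell_\veps$. The matrix $K$
is invertible, its row and column sums equal one, and its entries are positive
for small $\kappa$.

We first study the iteration for $z=z^*$ and $\b=0$. Let $a^k=Du^k$ and
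$\s^k=\one-w^k$, so that $a^0=\kappa c_0\one$ and $\s^0=\one$. As long as $a^k$
has positive entries, \eqref{eq:newton} and~\eqref{eq:scalar} show that
$\phi=f-w^k$ and $a^{k+1}$ are determined by
\begin{equation}\label{eq:entry}
\phi=\s^k+\veps\one-H_1^{-1}a^{k+1}, \qquad
\phi_i=\frac{\s_i^k}{a_i^k}\,a_i^{k+1}.
\end{equation}

\emph{Step 2: rule~(P).} In the first step we have
$f=(1+\veps)\one+\cO(\kappa)$ and $a^1=\kappa c_0f$. For small $\kappa$ this
gives $w^1=\one$ and $a^1>0$. In the second step~\eqref{eq:entry} yields
$\phi=0$. Thus $w^2=\one$ and $a^2=\veps y_1$, and~\eqref{eq:target} holds.

\emph{Step 3: rule~(S).} In this step constants may depend on $\rho$ and
$\veps$, but not on $\kappa$ or $k$. Let $t_k=(1-\rho)^k$ and define an
increasing sequence by
\[
m_0=\kappa c_0, \qquad m_{k+1}=m_k\,\frac{t_k+\veps}{t_{k+1}}.
\]
We compare $\s_i^k$ with $t_k$ and $\mu_i^k=a_i^k/\s_i^k$ with $m_k$ through
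\[
e_k=\max_i\max\big\{|\s_i^k/t_k-1|,\ |\mu_i^k/m_k-1|\big\},
\]
so that $e_0=0$. Suppose that $h=e_k+m_k$ is less than a small constant $h_0$.
Then $a^k>0$, and~\eqref{eq:entry} gives
\[
\phi=\big(I+H_1^{-1}\operatorname{diag}(\mu^k)\big)^{-1}(\s^k+\veps\one),
\]
whence $\phi_i=(t_k+\veps)(1+\cO(h))>0$ for all $i$. It follows that
\[
\rho\,\overline{s}_k=\rho\min_i\frac{\s_i^k}{\phi_i}
=\frac{\rho\,t_k}{t_k+\veps}\,(1+\cO(h))<1,
\]
and therefore
\[
\begin{split}
\s_i^{k+1}&=\s_i^k-\rho\,\overline{s}_k\phi_i=t_{k+1}(1+\cO(h)),\\
\mu_i^{k+1}&=\mu_i^k\phi_i/\s_i^{k+1}=m_{k+1}(1+\cO(h)).
\end{split}
\]
This shows $e_{k+1}\le C_1(e_k+m_k)$ with some $C_1\ge1$. The ratios
$m_{j+1}/m_j\ge1$ are independent of $\kappa$ and tend to infinity. As long as
the recursion applies, we thus have
\[
e_{k+1}\le\sum_{j=0}^kC_1^{k+1-j}m_j\le C_2\,m_k.
\]
By induction, the recursion applies for all $k\le L$ provided that
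$(1+C_2)m_L<h_0$.

For a large integer $L$ we choose $\kappa$ such that $m_L=t_L^{1/2}$. Then
$\kappa\le t_L^{1/2}/c_0$ is small, $e_{L+1}\le1/2$, and
$m_{L+1}\ge\veps\,t_L^{-1/2}$. Hence
\[
a^{L+1}>0, \qquad \s^{L+1}=\cO(t_L), \qquad
\s_i^{L+1}/a_i^{L+1}=\cO(t_L^{1/2}).
\]
In the next step~\eqref{eq:entry} gives $\phi=\cO(t_L^{1/2})$ and
$a^{L+2}=\veps y_1+\cO(t_L^{1/2})$. Since $s_{L+1}\le1$, also
$\s^{L+2}=\cO(t_L^{1/2})$. We fix $L$ so large that~\eqref{eq:target} holds for
$k=L+2$, that Step~2 applies, and that $K$ has positive entries.

\emph{Step 4: perturbation.} In Steps~2 and~3 the set~\eqref{eq:target} is
reached after finitely many steps, in each of which no entry of $a^k$ vanishes.
The projection is continuous, and the step size~\eqref{eq:cgm} is a continuous
function of $(w^k,f)$ as long as $|w_i^k|<1$, which it preserves. These
finitely many iterates therefore depend continuously on $(z,\b)$ near
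$(z^*,0)$. So~\eqref{eq:target} is reached for all $z$ close to $z^*$ and all
small $\b$, and Step~1 proves the assertion.
\end{proof}

\subsection{Conclusions}
Keeping the dual variable in the unit ball does not make the primal-dual Newton
method globally convergent, even for denoising, and the failure is stable under
perturbations of the data. A convergence guarantee requires an additional
safeguard, such as a line search or the test in Corollary~\ref{cor:fix}.

Our examples lie close to degenerate minimizers and use very small smoothing
parameters, which we have not tried to optimize. They are thus compatible with
the good performance of the method in practice. We have not decided whether
failure can occur for $K=I$ from the particular starting point $(z,0)$. Our
arguments also do not cover the variant in which every block has its own dual
step size.

\end{document}
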